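\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}

\title[Polynomial analogues of the identities of Euler and Macdonald]
{On Polynomial Analogues of the\\ Identities of Euler and Macdonald}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Berkovich--Garvan polynomial analogues of Euler's Pentagonal
Number Theorem to every rank: each order ideal of $\Z^n$ gives a
$q$-multinomial analogue of Macdonald's identity for $(q)_\infty^{n-1}$.
In Euler's case we also prove a converse. We find all ways of inserting
shifted central $q$-binomial coefficients into the pentagonal series so that
the sum equals $1$ whenever its constant term is present. They are indexed by
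lattice staircases, with exactly one exception.
\end{abstract}

\maketitle

\section{Introduction}

Let $\omega_j=j(3j-1)/2$ denote the pentagonal numbers, and write
$(a)_k=\prod_{i=0}^{k-1}(1-aq^i)$, with the convention $1/(q)_k=0$ for $k<0$.
Euler discovered that
\begin{equation}\label{euler}
\sum_{j\in\Z}(-1)^jq^{\omega_j}=(q)_\infty .
\end{equation}
For $b=(b_1,\dots,b_n)\in\Z^n$ put $|b|=b_1+\dots+b_n$ and
\begin{equation}
M(b)=\begin{cases}
\dfrac{(q)_{|b|}}{(q)_{b_1}\cdots(q)_{b_n}},&\text{if all $b_r\ge0$},\\[2mm]
0,&\text{otherwise},
\end{cases}
\qquad
\qbin{b_1+b_2}{b_1}=M(b_1,b_2).
\end{equation}

A polynomial version of \eqref{euler} goes back to Schur \cite{Sch}.
Berkovich and Garvan \cite[(1.30)]{BG} placed it in an infinite family by
imposing bounds on Dyson's adjoint of a partition \cite{D}. Once their sum of
integer parts is evaluated by Hermite's identity, their result reads
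\begin{equation}\label{BG}
\sum_{j\in\Z}(-1)^jq^{\omega_j+\sigma j}
\qbin{2L+\sigma-j+\lfloor j/k\rfloor+\lceil j/k\rceil}
     {L+\sigma+j+\lfloor j/k\rfloor}=1-\delta_{\sigma,-1},
\end{equation}
where $L\ge0$, $k\ge1$ and $\sigma=-1,0,1$. Schur's formula is the case $k=2$,
$\sigma=0$. The case $k=1$ has received the most attention. Warnaar \cite{W}
derived it from a cubic summation, Cigler \cite{C} added a parameter to it, and
Guo and Zeng \cite{GZ} extended it to cyclic multiple sums. Other finite forms
of \eqref{euler} were found by Liu \cite{L} and by Berkovich \cite{B}.

Let us call an integer sequence $(u_j)_{j\in\Z}$ a \emph{staircase} if
$u_j-u_{j-1}\in\{0,1\}$ for all $j$. Every staircase satisfies
\begin{multline}\label{stair}
\sum_{j\in\Z}(-1)^jq^{\omega_j+\sigma j}
\qbin{u_j+u_{j-1}-j+1+\sigma}{u_j+j+\sigma}\\
=\begin{cases}
1,&\text{if $\sigma\in\{0,1\}$ and $u_0\ge0$},\\
0,&\text{if $\sigma\equiv2\pmod 3$},
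\end{cases}
\end{multline}
and \eqref{BG} is the case $u_j=L+\lfloor j/k\rfloor$. Only periodic staircases
are written out in \cite{BG}. However, the binary tree of iterations in
\cite[\S2]{BG} can be followed along any branch, so we regard \eqref{stair} as
essentially known. In this paper we show that \eqref{stair} is the first member
of a family with one member in each rank, and we determine what other identities
of its shape exist.

Fix $n\ge2$, and let $e_1,\dots,e_n$ be the standard basis of $\Z^n$.
For $m\in\Z^n$ and $\pi\in S_n$ define $b=b(m,\pi)\in\Z^n$ by
\begin{equation}\label{bdef}
b_r=(n+1)m_{\pi(r)}-|m|-\pi(r)+r,\qquad 1\le r\le n,
\end{equation}
and set
\begin{equation}
\varepsilon(m,\pi)=(-1)^{(n-1)|m|}\sgn\pi,\qquad
\Omega(b)=\frac1{n+1}\sum_{r<s}\binom{b_r-b_s}{2}.
\end{equation}
Here $\binom y2=y(y-1)/2$ for all integers $y$. A set $I\subset\Z^n$ is an
\emph{order ideal} if $m\in I$ implies $m-e_i\in I$ for all $i$.
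We define its boundary as
\[
\partial I=\{(m,\pi)\in I\times S_n:\ m+e_{\pi(n)}\notin I\}.
\]

\begin{theorem}\label{T1}
Let $I\ne\Z^n$ be an order ideal containing $0$. Then
\begin{equation}\label{main}
\sum_{(m,\pi)\in\partial I}\varepsilon(m,\pi)\,
q^{\Omega(b(m,\pi))}\,M\bigl(b(m,\pi)\bigr)=1.
\end{equation}
Only finitely many terms are nonzero, and each is a polynomial in $q$.
\end{theorem}

As $I$ is translated to infinity, \eqref{main} tends to
\begin{equation}\label{mac}
\sum_{|m|=0}\ \sum_{\pi\in S_n}\sgn(\pi)\,q^{\Omega(b(m,\pi))}=(q)_\infty^{n-1}.
\end{equation}
This is Macdonald's identity of type $A_{n-1}$ \cite{M}, with base $q^{n+1}$ and
variables $x_i=q^{-i}$ in the notation of \cite[\S5.1]{ASW}.
For $n=2$ the order ideals correspond to staircases, and for $n=3$ they are stacks
of cubes whose surfaces project to lozenge tilings of the plane. The flat ideals
$\{|m|\le N\}$ give a known result. Up to normalization, it is the level one
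case of the bosonic formula for restricted paths of Jimbo, Miwa and Okado
\cite{JMO}; see also Schilling and Shimozono \cite{SS}. For $n\ge3$ the other
cases appear to be new.

We now return to $n=2$ and ask for all integers $\alpha_j,\beta_j$ such that
\begin{equation}\label{gen}
\sum_{j\in\Z}(-1)^jq^{\omega_j}\qbin{2L+\alpha_j+\beta_j}{L+\alpha_j}=1.
\end{equation}
The signs and exponents here are forced. Indeed, if the weights are any nonzero
multiples of distinct nonnegative powers of $q$, then the limit $L\to\infty$ shows
that they add up to $(q)_\infty$. The constant term of \eqref{gen} can come only
from $j=0$, so \eqref{gen} requires $L+\min(\alpha_0,\beta_0)\ge0$.
Shifting $L$, we may assume $\min(\alpha_0,\beta_0)=0$. Then $L\ge0$ is the
largest range on which \eqref{gen} can hold.

\begin{theorem}\label{T2}
Let $\alpha_j,\beta_j$ $(j\in\Z)$ be integers with $\min(\alpha_0,\beta_0)=0$.
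Then \eqref{gen} holds in $\Z[[q]]$ for all $L\ge0$ if and only if one of the
following is true.
\begin{enumerate}
\item[(i)] There is a staircase with $u_0=0$ such that
$\{\alpha_j,\beta_j\}=\{u_j+j,\ u_{j-1}-2j+1\}$ for all $j$.
\item[(ii)] $\{\alpha_j,\beta_j\}=\{2j+1,\,-j\}$ for all $j$.
\end{enumerate}
\end{theorem}

We make no assumption of periodicity or growth, and we do not assume that the sum
terminates. Case (ii) is the identity
\begin{equation}\label{spor}
\sum_{j\in\Z}(-1)^jq^{\omega_j}\qbin{2L+j+1}{L-j}=1,\qquad L\ge0.
\end{equation}
It is not of type (i), because type (i) has $|\alpha_1-\beta_1|\le3$. Formula
\eqref{spor} itself follows at once from Cigler's formulas
\cite[(1.10), (1.12)]{C}. What is new is that it is the only exception.

In \S2 we prove Theorem \ref{T1}, with $n$ additional integer parameters. In \S3
we deduce \eqref{stair} and \eqref{spor}, together with an explicit multiple
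series extension of the case $k=1$, $\sigma=0$ of \eqref{BG}. In \S4 we prove
Theorem \ref{T2}. Some questions that we have not settled are collected in \S5.

\section{Polynomial analogues of Macdonald's identity}

Fix $c\in\Z^n$, and replace \eqref{bdef} by
\begin{equation}\label{bc}
b_r(m,\pi)=(n+1)m_{\pi(r)}-|m|+c_{\pi(r)}+r.
\end{equation}
Thus \eqref{bdef} is the case $c_i=-i$, and in general
\begin{equation}\label{size}
|b|=|m|+|c|+\tbinom{n+1}2 .
\end{equation}
Put $W(m,\pi)=\varepsilon(m,\pi)q^{\Omega(b)}M(b)$, where $b=b(m,\pi)$ and
powers of $q^{1/(n+1)}$ are allowed. We will show that every order ideal
$I\ne\Z^n$ satisfies
\begin{equation}\label{flux}
\sum_{(m,\pi)\in\partial I}W(m,\pi)
=\sum_{\substack{(m,\pi)\in I\times S_n\\ b(m,\pi)=0}}\varepsilon(m,\pi).
\end{equation}

First we check that $W$ has finite support on $I\times S_n$. Choose $p\notin I$.
Each $m\in I$ has $m_i<p_i$ for some $i$. If $W(m,\pi)\neq0$, then $b_r\ge0$ for
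$r=\pi^{-1}(i)$, and so $|m|\le(n+1)p_i+c_i+n$. By \eqref{size}, only finitely
many nonnegative vectors $b$ can occur. Moreover, $b$ and $\pi$ determine $m$.

Next we introduce two transformations of $\Z^n\times S_n$. The first is the
bijection
\[
\tau(m,\pi)=\bigl(m-e_{\pi(1)},\ (\pi(2),\dots,\pi(n),\pi(1))\bigr).
\]
By \eqref{bc} it replaces $b$ by $(b_2,\dots,b_n,b_1-1)$. It preserves
$\varepsilon$, since both factors of $\varepsilon$ are multiplied by $(-1)^{n-1}$.
It preserves $\Omega$, since $\binom y2=\binom{1-y}2$. As $M$ is symmetric, we get
\begin{equation}\label{tau}
W(\tau(m,\pi))=\varepsilon(m,\pi)\,q^{\Omega(b)}M(b-e_1).
\end{equation}

The second transformation, defined for $2\le r\le n$, keeps $m$ and interchanges
$\pi(r-1)$ with $\pi(r)$. It reverses the sign $\varepsilon$, and it replaces $b$
by the vector $b'$ with
\[
b'_{r-1}=b_r-1,\qquad b'_r=b_{r-1}+1,\qquad b'_s=b_s\quad(s\ne r-1,r).
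\]
Let $v=b_{r-1}-b_r+1$. We claim that
\begin{equation}\label{swap}
\Omega(b')-\Omega(b)=v=b_{r-1}-b'_{r-1}.
\end{equation}
To see this, consider the change in $(n+1)\Omega$. The pair $(r-1,r)$ contributes
$\binom{-v-1}2-\binom{v-1}2=3v$. Since $\binom{y+1}2-\binom y2=y$, each $s>r$
contributes $(b_{r-1}-b_s)-(b_r-1-b_s)=v$, and each $s<r-1$ contributes
$(b_s-b_r)-(b_s-b_{r-1}-1)=v$. The total is $(n+1)v$, as claimed.

We now use the $q$-multinomial recurrence
\begin{equation}\label{pascal}
M(b)=\delta_{b,0}+\sum_{r=1}^nq^{b_1+\dots+b_{r-1}}M(b-e_r),\qquad b\in\Z^n.
\end{equation}
For nonnegative $b\ne0$ this is the telescoping sum
$1-q^{|b|}=\sum_rq^{b_1+\dots+b_{r-1}}(1-q^{b_r})$, and in the other cases it is
trivial. Fix $m$, multiply \eqref{pascal} by $\varepsilon(m,\pi)q^{\Omega(b)}$,
and sum over $\pi$. For each $r\ge2$ the terms cancel in pairs, as in the
reflection principle \cite{GeZ}. Indeed, $b'-e_r$ is a rearrangement of $b-e_r$,
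the signs are opposite, and \eqref{swap} shows that the powers of $q$ agree.
The terms with $r=1$ are given by \eqref{tau}. Hence
\begin{equation}\label{local}
\sum_{\pi\in S_n}\bigl(W(m,\pi)-W(\tau(m,\pi))\bigr)
=\sum_{\pi:\ b(m,\pi)=0}\varepsilon(m,\pi).
\end{equation}
Since $I$ is an order ideal, $\tau$ maps $I\times S_n$ onto
$(I\times S_n)\setminus\partial I$. Therefore the sum of \eqref{local} over
$m\in I$ is \eqref{flux}.

To evaluate the right side of \eqref{flux}, note that $b(m,\pi)=0$ implies
\[
c_{\pi(r)}\equiv|m|-r\pmod{n+1},\qquad 1\le r\le n.
\]
So the right side vanishes if two of the $c_i$ are congruent modulo $n+1$.
If $c_i=-i$, then $b=0$ forces $|m|=0$ by \eqref{size}, hence $\pi=\mathrm{id}$,
and hence $m=0$. This gives \eqref{main}. In this case
$\Omega(b(0,\mathrm{id}))=0$. Our transformations and their inverses connect
all of $\Z^n\times S_n$, and they change $\Omega$ by integers. Since
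$\Omega\ge0$, every term of \eqref{main} is a polynomial. This completes the proof
of Theorem \ref{T1}. \qed

\medskip
To obtain \eqref{mac}, replace $I$ by $I+(L,\dots,L)$ in \eqref{main}. This adds
$L$ to each $b_r$ and leaves $\varepsilon$ and $\Omega$ unchanged. As
$L\to\infty$, each $q$-multinomial coefficient tends to $(q)_\infty^{1-n}$. Every
orbit of $\tau$ meets $\partial I$ exactly once and meets $\{|m|=0\}$ exactly
once. Both $\varepsilon$ and $\Omega$ are constant on orbits, and only finitely
many orbits have $\Omega$ below a given bound. Thus the limit is \eqref{mac}.

\section{Staircases and a multiple series}

To prove \eqref{stair} we apply \eqref{flux} with $n=2$, $c=(\sigma-1,-2)$ and
\[
I=\{m\in\Z^2:\ m_1\le u_{m_1-m_2}\}.
\]
This is an order ideal because $u$ is a staircase. Its boundary has one element
for each $j\in\Z$. If $u_j=u_{j-1}+1$, this element is $m=(u_j,u_j-j)$,
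$\pi=(1,2)$, and
\[
b=(u_j+j+\sigma,\ u_{j-1}-2j+1),\qquad b_1-b_2=3j+\sigma.
\]
If $u_j=u_{j-1}$, it is $m=(u_j,u_j-j+1)$, $\pi=(2,1)$, and
\[
b=(u_{j-1}-2j+1,\ u_j+j+\sigma),\qquad b_1-b_2=1-3j-\sigma.
\]
In both cases $\varepsilon=(-1)^j$ and
$\Omega=\omega_j+\sigma j+\frac13\binom\sigma2$.

If $\sigma\equiv2\pmod3$, then $c_1\equiv c_2\pmod 3$ and the sum vanishes.
If $\sigma=0$, the only solution of $b=0$ is $m=0$, $\pi=(1,2)$. If $\sigma=1$, it
is $m=(-1,0)$, $\pi=(2,1)$. Each has $\varepsilon=1$, and each has $m\in I$ when
$u_0\ge0$. This proves \eqref{stair}.

For \eqref{spor} we use \eqref{pascal} in the form
\[
\qbin{2L+j+1}{L-j}=\qbin{2L+j}{L+2j}+q^{L+2j+1}\qbin{2L+j}{L+2j+1}.
\]
There is no $\delta$-term, because $L+2j+1$ and $L-j$ cannot both vanish.
The first summand contributes $1$, by \eqref{stair} with $\sigma=0$, $u_j=L+j$.
The second contributes $0$, by \eqref{stair} with $\sigma=2$, $u_j=L-1+j$.

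For general $n$, the ideal $\{m_n\le L\}$ gives a series of products.
For $L\ge0$ we have
\begin{multline}\label{multi}
\sum(-1)^{(n-1)J}q^{\Omega((n+1)j_1,\dots,(n+1)j_{n-1},0)}\,
\frac{(q)_{nL+J}}{(q)_{L-J}}\\
\times\frac{\prod_{1\le k<l<n}\bigl(1-q^{(n+1)(j_k-j_l)+l-k}\bigr)}
{\prod_{k=1}^{n-1}(q)_{L-J+(n+1)j_k+n-1-k}}=1,
\end{multline}
where $J=j_1+\dots+j_{n-1}$ and the sum is over all integers $j_1,\dots,j_{n-1}$
with $-nL\le J\le L$. For $n=2$ this is \eqref{BG} with $k=1$, $\sigma=0$. For
$n=3$ and $L=1$ it reads $(1+q+q^2)+q^3-(q+q^2+q^3)=1$.

To derive \eqref{multi}, observe that the boundary of this ideal consists of the
pairs with $m_n=L$ and $\pi(n)=n$. Write $m_k=L+j_k$ and
$y_k=L-J+(n+1)j_k-k$ for $k<n$. Then $b_r=y_{\pi(r)}+r$ for $r<n$, while
$b_n=L-J$ and $|b|=nL+J$. By \eqref{swap}, the number $\Omega(b)-\sum_rrb_r$ does
not depend on $\pi$. So the sum over $\pi$ in \eqref{main} is a multiple of
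\[
\det_{1\le k,r<n}\left(\frac{q^{ry_k}}{(q)_{y_k+r}}\right)
=\frac{\det_{1\le k,r<n}\bigl(Y_k^r\,(q^{r+1}Y_k)_{n-1-r}\bigr)}
{\prod_{k<n}(q)_{y_k+n-1}},\qquad Y_k=q^{y_k}.
\]
Column operations reduce the determinant on the right to
\[
\det(Y_k^r)=\prod_{k<n}Y_k^k\prod_{k<l<n}(1-Y_k/Y_l),
\]
and \eqref{multi} follows.

\section{Classification of the polynomial analogues\\ of Euler's theorem}

By a \emph{solution} we mean a sequence of unordered pairs $\{\alpha_j,\beta_j\}$
with $\min(\alpha_0,\beta_0)=0$ that satisfies \eqref{gen} for all $L\ge0$.
We call the sequences in (i) \emph{regular} and the sequence in (ii)
\emph{sporadic}. They are solutions, by \eqref{stair} for the staircase $u_j+L$
and by \eqref{spor}. It remains to show that there are no others.

We will often use the fact that
$\omega_0<\omega_1<\omega_{-1}<\omega_2<\omega_{-2}<\cdots$ is the sequence
$0,1,2,5,7,12,15,22,26,35,\dots$, with
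\[
\omega_{-k}-\omega_k=k,\qquad \omega_{k+1}-\omega_{-k}=2k+1\qquad(k\ge0).
\]
For a solution $S$ we put
\[
\ell_j=-\min(\alpha_j,\beta_j),\qquad d_j=|\alpha_j-\beta_j|,\qquad
x_j=\omega_j+d_j+2.
\]
The numbers $\ell_j$ and $x_j$ determine $S$. The $j$-th term of \eqref{gen} is
nonzero exactly when $L\ge\ell_j$. We call $\{j:\ell_j=N\}$ \emph{row $N$} of $S$.
At $L=0$ the term $j=0$ equals $1$. All other terms must then vanish, since
otherwise the one with least $\omega_j$ could not be cancelled. Thus row $0$ is
$\{0\}$, and the negative rows are empty.

Let $j^+=j+1$ for $j\ge1$, and $j^+=j-1$ for $j\le0$. Given a staircase, put
$\kappa_j=u_j-u_{j-1}$ for $j\ge1$ and $\kappa_j=1-u_j+u_{j-1}$ for $j\le0$.
Then the regular solutions are given by
\begin{equation}\label{reg}
\ell_0=0,\quad \ell_1=1,\quad \ell_{j^+}=\ell_j+2-\kappa_j,\quad
x_j=\omega_{j^+}+\kappa_j,
\end{equation}
where the digits $\kappa_j\in\{0,1\}$ are arbitrary. Each row of a regular
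solution contains at most one $j\ge1$ and at most one $j\le0$. Changing $\kappa_j$
for indices $j$ in rows $\ge N$ does not alter the rows $\le N$, nor the $x_j$ in
rows $<N$. The sporadic solution has
\begin{equation}\label{sp}
\begin{aligned}
\ell_j&=j,& x_j&=\omega_{j+1}+2&&(j\ge0),\\
\ell_{-k}&=2k-1,& x_{-k}&=\omega_{-k-1}-1&&(k\ge1).
\end{aligned}
\end{equation}

Let $S'$ be a second solution, with data $\ell'_j,d'_j,x'_j$. We say that $S$ and
$S'$ \emph{agree below row $N$} if $(\ell_j,x_j)=(\ell'_j,x'_j)$ whenever
$\ell_j<N$ or $\ell'_j<N$. Define
\begin{align*}
\Pi_K&=\sum_{\ell_j\le K}(-1)^jq^{\omega_j}-\sum_{\ell'_j\le K}(-1)^jq^{\omega_j},\\
U_r(K)&=\sum_{\ell_j=K}(-1)^jq^{\omega_j+rd_j}
-\sum_{\ell'_j=K}(-1)^jq^{\omega_j+rd'_j}.
\end{align*}
Note that only pentagonal exponents occur in $\Pi_K$. The monomial of $S$ indexed
by $j$ has exponent $x_j$ in $q^2U_1$ and exponent $2x_j-\omega_j+3$ in $q^7U_2$,
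and likewise for $S'$.

\begin{lemma}\label{L1}
If $S$ and $S'$ agree below row $N\ge0$, then they have the same row $N$, and
\begin{align}
\Pi_{N+1}&=\frac{q^2U_1(N)}{1-q},\label{E1}\\
\Pi_{N+2}&=\frac{q^2U_1(N+1)}{1-q}-\frac{q^7U_2(N)}{(q)_2},\label{E2}\\
\Pi_{N+3}&=\frac{q^2U_1(N+2)}{1-q}-\frac{q^7U_2(N+1)}{(q)_2}
+\frac{q^8U_2(N)}{(q)_2}+\frac{q^{15}U_3(N)}{(q)_3}.\label{E3}
\end{align}
\end{lemma}

\begin{proof}
For $s,d\ge0$ the $q$-binomial theorem \cite[(3.3.6)]{A} gives
\[
\qbin{2s+d}{s}=\frac{(q^{s+d+1})_s}{(q)_s}
=\sum_{k=0}^s\frac{(-1)^kq^{k(s+d+1)+\binom k2}}{(q)_k(q)_{s-k}}.
\]
Using Euler's formula $\sum_{i\ge0}z^i/(q)_i=1/(z)_\infty$ \cite[(2.2.5)]{A},
we obtain
\begin{align*}
(tq)_\infty\sum_{s\ge0}\qbin{2s+d}{s}t^s
&=\frac1{1-t}+\sum_{k\ge1}(-t)^kq^{kd+k(3k+1)/2}\frac{(tq)_{k-1}}{(q)_k}\\
&=\frac1{1-t}-\frac{q^{d+2}}{1-q}\,t+\frac{q^{2d+7}}{(q)_2}\,t^2\\
&\qquad-\left(\frac{q^{2d+8}}{(q)_2}+\frac{q^{3d+15}}{(q)_3}\right)t^3+O(t^4).
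\end{align*}
Call this series $G_d(t)$. Multiplying \eqref{gen} by $(tq)_\infty t^L$ and
summing over $L\ge0$, we see that every solution satisfies
\[
\sum_j(-1)^jq^{\omega_j}t^{\ell_j}G_{d_j}(t)=\frac{(tq)_\infty}{1-t}
\]
in $\Z[[q,t]]$. Subtract this equation for $S'$ from the one for $S$. The rows
below $N$ cancel. The coefficient of $t^N$ gives $\Pi_N=0$, so the two solutions
have the same row $N$. The next three coefficients give
\eqref{E1}--\eqref{E3}.
\end{proof}

For $h\ne0,1$ we call $\{\omega_h,\omega_h+1\}$ the \emph{block} of $h$. These
blocks are pairwise disjoint. Suppose that $N\ge1$ in Lemma \ref{L1} and that $S'$
is regular or sporadic. Then the indices $0$ and $1$ lie in rows $0$ and $1$ of
both solutions. Therefore, for $K\ge N$,
\begin{equation}\label{block}
\parbox{0.8\textwidth}{every exponent occurring in $(1-q)\Pi_K$ lies in a block,
and the two coefficients in each block add up to zero.}
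\end{equation}
If $J$ is the common row $N$, then \eqref{E1} can be written as
\begin{equation}\label{E1b}
(1-q)\Pi_{N+1}=\sum_{j\in J}(-1)^j\bigl(q^{x_j}-q^{x'_j}\bigr).
\end{equation}

\begin{lemma}\label{L2}
Suppose that $S$ agrees with a regular solution $S'$ below row $N\ge0$. Then
either $S$ agrees with some regular solution below row $N+1$, or $N=1$ and $S$
agrees with the sporadic solution below row $2$.
\end{lemma}

\begin{proof}
For $N=0$ we may take $\kappa_0=0$. Then \eqref{E1} gives
$\Pi_1=-\sum_{2\le i<x_0}q^i$. Since $3$ is not pentagonal, $x_0\in\{2,3\}$, and
the choice $\kappa_0=x_0-2$ settles this case.

Let $N\ge1$. For $j\in J$, add the coefficients of \eqref{E1b} over the block of
$j^+$. This block contains $x'_j$ and no other $x'_i$. By \eqref{block}, the signs
$(-1)^i$ of those $i\in J$ with $x_i$ in the block add up to $(-1)^j$. As
$|J|\le2$, there is exactly one such $i$, and $i\equiv j\pmod 2$. If $i=j$ for
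every $j\in J$, we choose $\kappa_j=x_j-\omega_{j^+}$ for $j\in J$ and are done.

Otherwise $J=\{k,-k'\}$ with $k,k'\ge1$ of the same parity, where $x_{-k'}$ lies
in the block of $k+1$ and $x_k$ lies in the block of $-k'-1$. Since
$x_j\ge\omega_j+2$, we get $\omega_{-k'}<\omega_{k+1}$ and
$\omega_k<\omega_{-k'-1}$. Hence $k'\le k\le k'+1$, and so $k'=k$. Write
\[
x_{-k}=\omega_{k+1}+a,\qquad x_k=\omega_{-k-1}+b,\qquad a,b\in\{0,1\}.
\]
We now choose the digits of $S'$ so that
\[
\kappa_k=a,\qquad \kappa_{-k}=b,\qquad \kappa_{k+1}=\kappa_{-k-1}=0.
\]
Then $x'_k=x_{-k}$ and $x'_{-k}=x_k$, so $\Pi_{N+1}=0$ by \eqref{E1b}. Thus $S$ and
$S'$ have the same row $N+1$. It contains $k+1$ if $a=1$, it contains $-k-1$ if
$b=1$, and it contains nothing else. Furthermore,
\begin{equation}\label{U2}
\begin{aligned}
q^7U_2(N)&=(-1)^kq^3\bigl(q^{2x_{-k}}-q^{2x_k}\bigr)
\bigl(q^{-\omega_{-k}}-q^{-\omega_k}\bigr)\\
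&=(-1)^kq^e(1-q^k)(1-q^{2D}),
\end{aligned}
\end{equation}
where $e=\omega_{k+2}-k+2a$ and $D=k+1+b-a\ge1$. So \eqref{E2} becomes
\begin{multline*}
(-1)^{k+1}(1-q)\Pi_{N+2}=q^e(1-q^k)(1+q^2+\dots+q^{2D-2})\\
+a\bigl(q^{x_{k+1}}-q^{\omega_{k+2}}\bigr)
+b\bigl(q^{x_{-k-1}}-q^{\omega_{-k-2}}\bigr).
\end{multline*}
On the left, the coefficients with exponent less than $\omega_{k+2}$ add up to
zero, by \eqref{block}. On the right, every monomial with a minus sign has
exponent at least $\omega_{k+2}$. Hence the same is true of every monomial with a
plus sign. In particular $e\ge\omega_{k+2}$, that is, $2a\ge k$. We conclude that
\[
a=1,\qquad (k,e)=(1,13)\ \text{or}\ (2,22),
\]
and that
\begin{equation}\label{low}
x_h,\ x'_h\ge\omega_{k+2}\quad\text{for every $h$ in row $N+1$.}
\end{equation}
Three cases remain.

\medskip
\underbar{Case 1.} Let $k=1$, $b=0$. Since $1\in J$, we have $N=1$. Since
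$-1\in J$, \eqref{reg} gives $x_0=3$. Also $x_1=7$ and $x_{-1}=6$. By \eqref{sp},
$S$ agrees with the sporadic solution below row $2$.

\medskip
\underbar{Case 2.} Let $b=1$. We examine the coefficient of $q^{e+1}$ in each of
the four terms on the right of \eqref{E3}.

Row $N+2$ of $S'$ is empty, and row $N+2$ of $S$ contains only indices with
$|h|\ge k+2$. For such an index, $\omega_h+2\le e+1$ only if $k=1$ and $h=3$.
So the first term contributes $0$ or $(-1)^k$. By \eqref{low}, all exponents in
the second term are at least $2\omega_{k+2}-\omega_{-k-1}+3$. This is $20$ for
$k=1$ and $32$ for $k=2$, so the second term contributes $0$. By \eqref{U2}, the
third term contributes $(-1)^k$. The four monomials making up $q^7U_2(N)$ have
exponents at least $e$, so all exponents in the fourth term are at least $e+8$.

Therefore $q^{e+1}$ occurs in $\Pi_{N+3}$. This is impossible, because neither
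$14$ nor $23$ is pentagonal.

\medskip
\underbar{Case 3.} Let $k=2$, $b=0$. Now $(d_2,d_{-2})=(8,4)$ and
$(d'_2,d'_{-2})=(6,6)$, and row $N+1$ is $\{3\}$. We examine the coefficient of
$q^{34}$ on the right of \eqref{E3}.

Row $N+2$ of $S'$ is $\{-3\}$, with $x'_{-3}=26$, and it contributes $+1$ to the
first term. An index $h$ in row $N+2$ of $S$ contributes $(-1)^h$ if $x_h\le34$,
and nothing otherwise. The inequality requires $h\in\{-3,4,-4\}$, and only one of
these is odd. So the first term contributes at least $0$. By \eqref{low}, all
exponents in the second term are at least $2\cdot22-12+3=35$. By \eqref{U2}, the
third term is $q^{23}+q^{24}+q^{25}+q^{26}$. The fourth term is
\[
\frac{q^{34}-q^{38}-q^{40}+q^{44}}{(q)_3}=q^{34}+O(q^{35}).
\]
Therefore $q^{34}$ occurs in $\Pi_{N+3}$. This is impossible, because $34$ is not
pentagonal.
\end{proof}

\begin{lemma}\label{L3}
If $S$ agrees with the sporadic solution $S'$ below row $N\ge2$, then it does so
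below row $N+1$.
\end{lemma}

\begin{proof}
By \eqref{sp}, $J=\{N\}$ if $N$ is even, and $J=\{N,-k\}$ if $N=2k-1$. Since
$N\ge2$ and $k\ge2$, neither $x'_N=\omega_{N+1}+2$ nor
$x'_{-k}=\omega_{-k-1}-1=\omega_{k+1}+k$ lies in a block. By \eqref{block}, the
corresponding powers of $q$ must cancel on the right of \eqref{E1b}. For even $N$
this gives $x_N=x'_N$.

For $N=2k-1$ we have $x'_{-k}<x'_N$. So either $x_{-k}=x'_{-k}$, or else
$x_N=x'_{-k}$ and $k$ is odd. In the latter case $k\ge3$, and then
$x_N>\omega_{2k-1}\ge\omega_{k+2}>x'_{-k}$, a contradiction. Hence
$x_{-k}=x'_{-k}$, and it follows that $x_N=x'_N$.
\end{proof}

We can now finish the proof of Theorem \ref{T2}. Any solution $S$ agrees with a
regular solution below row $0$, and we apply Lemma \ref{L2} for
$N=0,1,2,\dots$. If the second alternative occurs, then $S$ is sporadic by Lemma
\ref{L3}. Otherwise, for every $N$, $S$ agrees with some regular solution below
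row $N$. A regular solution has $\ell_j\le2|j|$. So for each $j$ we may take
$N>2|j|+2$ and conclude that $S$ satisfies \eqref{reg} at $j$. Hence $S$ is
regular. \qed

\section{Open questions}

Theorem \ref{T2} assumes \eqref{gen} for every $L$ at which the term $j=0$ is
nonzero, and our induction starts at the first such $L$. We do not know whether
the same list results if \eqref{gen} is assumed only for all sufficiently large
$L$.

We have proved a converse to Theorem \ref{T1} only for $n=2$. For larger $n$,
different terms of \eqref{mac} can have the same exponent, whereas \S4 relies on
the pentagonal numbers being distinct and well spaced. It would be interesting to
find analogues of \eqref{spor} in higher rank.

Finally, for $n=2$ formula \eqref{multi} is a limiting case of a cubic summation
that has an elliptic extension \cite{W}. One may ask for such an extension of
\eqref{multi} for all $n$, and more generally of the local relation
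\eqref{local}.

\end{document}
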